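\documentclass{amsart}
\usepackage{amssymb,amsfonts,amsmath}

\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{corollaryC}{Corollary C}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Efimov's lemma in higher dimensions]{Efimov's lemma for complete hypersurfaces of negative Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Efimov's Theorem rests on two facts about a hypothetical complete surface with $K\le-\kappa<0$: its Gauss map has no concave boundary point, and it is not a diffeomorphism onto a convex set. We prove both facts in all higher dimensions for complete hypersurfaces with $\Ric\le-\kappa<0$, assuming neither properness nor any other curvature bound. For surfaces the two facts contradict each other. In higher dimensions we do not obtain a contradiction, so the conjecture of Reilly and Yau is not settled here.
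\end{abstract}

\maketitle

Efimov [Ef] proved in 1964 that $\R^3$ contains no complete immersed surface with Gaussian curvature $K\le-\kappa<0$. A detailed account was given by Klotz Milnor [Mi]. In 2014 Mendon\c ca [Me] and, independently, G\'alvez, Mart\'\i nez and Teruel [GMT] extended the theorem to ends.

Reilly and Yau asked whether a complete hypersurface of $\R^{n+1}$ can have $\Ric\le-\kappa<0$ (see [Ya] and the survey [CFM]). The conjectured answer is no. Smyth and Xavier [SX] proved this for $n=3$, and for $n\ge4$ when the sectional curvatures omit some real value. Estimates for graphs, in the line of Heinz and Chern, are found in [Fo].

The proof for surfaces has three steps.
\begin{enumerate}
\item The Gauss map has no concave boundary point. This is Efimov's main lemma (Lemma A in [Mi]), the difficult part of the proof.
\item Consequently the Gauss map is injective with convex image.
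\item This is impossible, since a Hadamard surface has infinite area.
\end{enumerate}
For $n\ge4$ the arguments for (1) and (3) are both unavailable. The first uses the planar topology of asymptotic curves. The third uses the sign of the sectional curvature, which now takes both signs. We prove (1) and (3) by other methods.

In the statements below $x:M\to\R^{n+1}$, $n\ge3$, is a smooth immersion of a connected oriented $n$-manifold without boundary. The induced metric is complete and satisfies $\Ric\le-\kappa<0$. The Gauss map $N:M\to S^n$ is then a local diffeomorphism. A \emph{section} over $U\subset S^n$ is a continuous map $\sigma:U\to M$ with $N\circ\sigma=\mathrm{id}$.

\begin{theoremA}
Let $B(p,r)\subset S^n$ be an open ball of radius $\frac\pi2<r<\pi$, let $q\in\partial B(p,r)$ and $\epsilon>0$. Then every section over $B(q,\epsilon)\cap B(p,r)$ extends to a neighborhood of $q$.
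\end{theoremA}

In the language of [Mi] and [Me], the completion of $M$ in the metric induced by $N$ is nowhere concave. We call a subset of $S^n$ \emph{convex} if it is the intersection of $S^n$ with a convex cone.

\begin{theoremB}
The Gauss map is not a diffeomorphism onto a convex subset of $S^n$. Moreover, if the total curvature $\int_M|\det dN|$ is finite, then $N(M)$ is contained in at most one open hemisphere, and in none when $n\le5$.
\end{theoremB}

In particular, a complete graph with $\Ric\le-\kappa$ over any domain of $\R^4$ or $\R^5$ would have infinite total curvature. Theorem A has the following global consequence.

\begin{corollaryC}
The Gauss map has no section over a closed hemisphere.
\end{corollaryC}

\begin{remark}
These results fall short of the conjecture. By Theorem B, the conjecture is equivalent to step (2). For $n\ge3$ that step is not a formal consequence of (1): the complement of a great sphere of codimension two has no concave point, and it is not convex. What is missing is Theorem A for boundaries that are concave in one direction only.
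\end{remark}

\begin{remark}
The direct analogue of the missing statement for gradient maps is false. In the plane, Efimov's lemma concerns maps $Du$ with $-C\le\det D^2u<0$. In cylindrical coordinates $(1+t,\theta,z)$ on $\R^3$, with $0<t<\frac1{10}$ and $|z|\le1$, let
\[
u=f(t)+zt^3,\qquad f'(t)=t\bigl(2+\sin\tfrac1t\bigr),\qquad \rho=u_t=f'(t)+3zt^2 .
\]
In the radial, vertical and angular directions the Hessian is
$\left(\begin{smallmatrix}\rho_t&3t^2\\3t^2&0\end{smallmatrix}\right)\oplus\bigl(\frac{\rho}{1+t}\bigr)$.
It is nondegenerate and indefinite, and its $2\times2$ minors are bounded. The horizontal part of $Du$ has norm $\rho$, which at $t=(\frac\pi2+k\pi)^{-1}$ alternates between $3t+O(t^2)$ and $t+O(t^2)$. So $Du$ sends every curve tending to the cylinder $t=0$ to a curve of infinite length. This example concerns only the bound on minors in Lemma \ref{algebra}(a). It does not satisfy the Ricci condition and is not a counterexample to the conjecture.
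\end{remark}

\section{\bf Notations}

We rescale so that $\kappa=1$. Let $A=dN$ be the shape operator, $\lambda_i$ its eigenvalues, $H=\tr A$, and $|A|^2=\sum\lambda_i^2$. The Gauss equation gives $\Ric=HA-A^2$, and the scalar curvature is $S=H^2-|A|^2\le-n$. The eigenvalues of $R=A^{-1}$ are the principal radii.

For a unit vector $P\in\R^{n+1}$ we write $P^T$ for its tangential part and $w=\la N,P\ra$. The letter $d$ denotes the distance in $M$ from a fixed point. Integrals over subsets of $M$ use the induced volume, and $C$ denotes constants that may change from line to line.

If $B$ is a symmetric matrix whose eigenvalues have absolute values $t_1\ge t_2\ge\cdots$, we set $\Pi_k(B)=t_1\cdots t_k$. We call $B$ \emph{$C_0$-admissible} if the product of any two of its eigenvalues is at least $-C_0$. Equivalently, the restriction of the quadratic form $B$ to each $2$-plane has determinant at least $-C_0$. Restrictions of $C_0$-admissible forms are therefore $C_0$-admissible.

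\section{\bf An idea of the proofs}

By [SX] we may assume that at least two principal curvatures have each sign. Then $|S|\ge\frac12|A|^2$, an inequality that has no counterpart for surfaces. The vector field $V=(A-H)P^T$ has divergence $-w|S|$ and length at most $2|A|$. Hence $\dv V\ge c|V|^2$ wherever $w$ is negative and bounded away from zero.

Near a concave point we may choose $P$ so that this holds. The region considered there has finite total curvature, and we deduce that it has finite volume. An iteration of De Giorgi type then shows that it is bounded. This gives Theorem A.

For Theorem B, a Gauss image lying in two hemispheres is excluded by sliding balls along $M$. The remaining case is that of a full hemisphere. There $\dv V$ has a sign, and the difficulty is to show that $V$ has no flux at infinity. We study the support function of $M$, which is an entire function on $\R^n$. The Cohn-Vossen inequality controls its Hessian on planes, and a count of critical points carries this control to higher dimensions.

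\section{\bf Some basic facts}

The hypothesis reads $\lambda_i(\lambda_i-H)\ge1$ for all $i$. So no $\lambda_i$ vanishes, and both signs occur. The numbers $n_+$ and $n_-$ of positive and negative principal curvatures are constant on $M$. Let $a$ be the least positive principal curvature and $-b$ the greatest negative one. Let $\Sigma_+$ and $\Sigma_-$ be the sums of the absolute values of the positive and of the negative ones.

\begin{lemma}\label{algebra}
The following hold on $M$.
\begin{enumerate}
\item[(a)] $ab\ge1$; that is, $R$ is $1$-admissible.
\item[(b)] $n_+\ge2$ and $n_-\ge2$.
\item[(c)] $|H|\le|A|$, $\ |S|\ge\frac12|A|^2$, $\ |A|\ge1$, and $|\det A|\ge(2|A|)^{-n}$.
\item[(d)] $\Sigma_+<2\Sigma_-$ and $\Sigma_-<2\Sigma_+$.
\item[(e)] If $s_1\ge\dots\ge s_n$ are the absolute values of the radii and $s_1>1$, then $s_{n-2}\le n/s_1$.
\item[(f)] If $n\le5$, then $|A|\le C|\det A|$.
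\end{enumerate}
\end{lemma}

\begin{proof}
We have $a-H\ge1/a$ and $b+H\ge1/b$. Adding these inequalities gives (a).

Suppose that $n_+=1$. Since $n\ge3$, the condition $\lambda_i-H<0$ for the negative $\lambda_i$ shows that $a$ exceeds every $|\lambda_j|$ with $\lambda_j<0$. So $a^2\ge ab\ge1$. This contradicts the principal curvature theorem of [SX], which says: if a complete oriented hypersurface of Euclidean space has principal curvatures of both signs, then the positive ones have infimum $0$ and the negative ones have supremum $0$. The case $n_-=1$ is symmetric, and (b) follows.

Since $-b<H<a$, (b) gives $2H^2\le|A|^2$. Also $|A|^2\ge|S|\ge n$ and $|\lambda_i|\ge(|\lambda_i|+|H|)^{-1}\ge(2|A|)^{-1}$. This proves (c). Item (d) follows from $-\frac12\Sigma_-\le-b<\Sigma_+-\Sigma_-<a\le\frac12\Sigma_+$.

For (e) we may assume that $s_1=1/a$. The negative curvatures have absolute value at least $b\ge s_1$, and there are at least two of them. By (d), the largest positive curvature is at least $\Sigma_-/(2n)\ge s_1/n$. So three radii have absolute value at most $n/s_1$.

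Item (f) is clear if $a,b\ge1$. Otherwise assume that $a<1$. By (d) the largest positive curvature is at least $|A|/(3n)$. Hence $|\det A|\ge a^{n_+-1-n_-}|A|/(3n)$, and $n_+-1\le n_-$ because $n\le5$.
\end{proof}

We have $\nabla w=AP^T$ and $\nabla_XP^T=-wAX$. By the Codazzi equation the tensor $H-A$ is divergence free (see [Re]). So $V=(A-H)P^T$ satisfies
\begin{equation}\label{V}
\dv V=-w|S|,\qquad \la V,\nabla w\ra=-\Ric(P^T,P^T)\ge1-w^2,\qquad |V|\le2|A| .
\end{equation}

The next lemma will be used for Theorem B. Its proof is in the Appendix.

\begin{lemma}\label{mass}
Let $u\in C^\infty(\R^n)$ and let $Q$ be a closed unit cube. Assume that $D^2u$ is $C_0$-admissible on $Q$. Assume also that on every affine $2$-plane $E\subset\R^n$ the negative part of $\det D^2(u|_E)$ has integral at most $\pi$. Then, for $L\ge1$ and $2\le k\le n$,
\[
\int_{Q\cap\{|Du|\le L\}}\Pi_k(D^2u)\,dy\le C(n,C_0)\,L^{n+1}.
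\]
\end{lemma}

\section{\bf Proof of Theorem A}

Assume that the section $\sigma$ does not extend. Then $\sigma(y)$ leaves every compact subset of $M$ as $y\to q$. Indeed, suppose that $y_k\to q$ and $\sigma(y_k)\to z$. The local inverse of $N$ at $z$ agrees with $\sigma$ at $y_k$ for large $k$. So it agrees with $\sigma$ on the connected set $B(q,\epsilon')\cap B(p,r)$ for small $\epsilon'$, and it extends $\sigma$.

Choose a ball $B(P,r')\subset B(p,r)$ with $\frac\pi2<r'<r$ whose closure meets $\partial B(p,r)$ only at $q$. Since $\la q,P\ra=\cos r'\in(-1,0)$, there are $\epsilon'\in(0,\epsilon)$ and $c>0$ such that $\la y,P\ra\le-c$ and $1-\la y,P\ra^2\ge c$ on $B(q,\epsilon')$. Set
\[
\Omega=\sigma\bigl(B(q,\epsilon')\cap B(P,r')\bigr),\qquad \psi=w-\cos r'.
\]
Then $0<\psi<1$ on $\Omega$, and $\int_\Omega|\det A|\le\Vol(S^n)$ because $N$ is injective on $\Omega$. The part of $\partial\Omega$ lying over $\partial B(q,\epsilon')$ is compact. So there is $r_0$ such that $\psi=0$ on $\partial\Omega\cap\{d\ge r_0\}$. Define
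\[
v(s)=\Vol(\Omega\cap\{d>s\}).
\]
Since $M$ is complete and $\sigma$ diverges at $q$, we have $v(s)>0$ for every $s$. We will contradict this.

Let $\phi\ge0$ be a Lipschitz function with compact support in $\{d\ge r_0\}$. Let $\eta\ge0$ be Lipschitz and nondecreasing with $\eta(0)=0$, and let $m\ge2$. The field $\phi^m\eta(\psi)V$ on $\Omega$, extended by zero, is Lipschitz with compact support. By \eqref{V} and Lemma \ref{algebra}(c),
\[
c\int_\Omega\phi^m\Bigl(\tfrac12\eta(\psi)|A|^2+\eta'(\psi)\Bigr)\le2m\int_\Omega\phi^{m-1}|\nabla\phi|\,\eta(\psi)|A| .
\]
Absorbing part of the right side, we get
\begin{equation}\label{basic}
\int_\Omega\phi^m\bigl(\eta(\psi)|A|^2+\eta'(\psi)\bigr)\le C\int_\Omega\phi^{m-2}|\nabla\phi|^2\eta(\psi).
\end{equation}
Taking $\eta(t)=\min\{1,kt\}$ and letting $k\to\infty$ gives
\begin{equation}\label{cacc}
\int_\Omega\phi^m|A|^2\le C\int_\Omega\phi^{m-2}|\nabla\phi|^2 .
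\end{equation}
Taking $\eta(t)=t$ and $m=2$ gives
\begin{equation}\label{nondeg}
\int_\Omega\phi^2\le C\int_\Omega|\nabla\phi|^2\psi .
\end{equation}

\begin{claim}\label{finite}
$v(r_0+1)<\infty$.
\end{claim}

Use \eqref{cacc} with $m=n+2$, and apply Young's inequality to
\[
\phi^n|\nabla\phi|^2=\bigl(\phi^{n+2}|A|^2\bigr)^{\frac n{n+2}}\bigl(|\nabla\phi|^{n+2}|A|^{-n}\bigr)^{\frac2{n+2}}.
\]
With Lemma \ref{algebra}(c) this yields
\[
\int_\Omega\phi^{n+2}\le\int_\Omega\phi^{n+2}|A|^2\le C\int_\Omega|\nabla\phi|^{n+2}|A|^{-n}\le C\int_\Omega|\nabla\phi|^{n+2}|\det A| .
\]
Choose $\phi$ with $|\nabla\phi|\le1$ and $\phi=1$ on $\{r_0+1\le d\le T\}$. The right side is bounded independently of $T$, which proves Claim \ref{finite}.

In particular $v(s)\to0$ as $s\to\infty$. By cutting off at large values of $d$, we may now use \eqref{cacc} with $m=2$, and \eqref{nondeg}, for functions $\phi$ equal to $1$ outside a compact set.

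\begin{claim}\label{step}
If $s\ge r_0+1$ and $0<\rho\le1$, then $v(s+2\rho)\le C\rho^{-3}v(s)^{1+1/n}$.
\end{claim}

Let $\phi$ be the function of $d$ that is $0$ for $d\le s$, is $1$ for $d\ge s+\rho$, and is affine in between. Let $f=\psi\phi$ on $\Omega$ and $f=0$ elsewhere. The Michael--Simon inequality [MS] states that
\[
\|f\|_{n/(n-1)}\le C(n)\int\bigl(|\nabla f|+|H|f\bigr)
\]
for compactly supported Lipschitz $f\ge0$. The same cutoff extends it to our $f$. Since $|\nabla\psi|\le|A|$, the Cauchy--Schwarz inequality and \eqref{cacc} give
\[
\|f\|_{n/(n-1)}\le C\int_\Omega\bigl(\phi|A|+|\nabla\phi|\bigr)\le C\rho^{-1}v(s).
\]
By H\"older's inequality,
\[
\int_{\Omega\cap\{d>s+\rho\}}\psi\le C\rho^{-1}v(s)^{1+1/n}.
\]
Now apply \eqref{nondeg} to a function rising from $0$ to $1$ between $d=s+\rho$ and $d=s+2\rho$. Claim \ref{step} follows.

Set $s_{k+1}=s_k+2^{1-k}$ and $v_k=v(s_k)$, so that $v_{k+1}\le C8^kv_k^{1+1/n}$. Choose $s_0$ so large that $Cv_0^{1/n}\le8^{-n}$. By induction $v_k\le8^{-nk}v_0$. Hence $v(s_0+4)=0$, a contradiction. Theorem A is proved. \qed

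\begin{proof}[\bf Proof of Corollary C]
Suppose that there is a section over the closed hemisphere centered at $p$. By compactness it extends to a ball $B(p,r)$ with $r>\frac\pi2$. Take the largest such $r\le\pi$.

If $r<\pi$, Theorem A extends the section across each point of $\partial B(p,r)$. By uniqueness of lifts these extensions fit together over a larger ball, which is impossible.

If $r=\pi$, apply Theorem A to a ball of radius $\frac{3\pi}4$ having $-p$ on its boundary. We obtain a section over $S^n$. Its image is open and closed, so $M$ is compact. But a compact hypersurface has a point where $A$ is definite.
\end{proof}

\section{\bf Proof of Theorem B}

\begin{lemma}\label{lune}
If $N(M)$ lies in two distinct open hemispheres, then $\int_M|\det A|=\infty$.
\end{lemma}

\begin{proof}
Let $P_1,P_2$ be the centers of the hemispheres. Let $P$ and $e$ be the unit vectors along $P_1+P_2$ and $P_1-P_2$. Then $w>0$ and $|\la N,e\ra|\le Cw$. Let $x'$ be the orthogonal projection of $x$ to $P^\perp$. It is a local diffeomorphism $M\to P^\perp$.

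The tangent field $e-\la N,e\ra w^{-1}P$ is bounded, hence complete, and it projects to $e$. Flowing a small transversal disk along it, we find in $M$ the graph of a smooth function $g$ over a solid cylinder $Z\subset P^\perp$. The axis of $Z$ is parallel to $e$, and we write $2r$ for its radius.

Let $Z'$ be the coaxial open cylinder of radius $r$, and fix $\xi\in Z'$. The function $g+\sqrt{r^2-|\cdot-\xi|^2}$ attains its maximum over $\bar B(\xi,r)$ at an interior point, because the square root has infinite slope at the boundary. At the corresponding point of $M$, a sphere of radius $r$ touches the graph from above. There $I+rA\ge0$, and $x+rN$ projects to $\xi$.

On the closed set $G=\{I+rA\ge0\}$, Lemma \ref{algebra}(d) gives $|A|\le C/r$. So the projection of $x+rN$ has bounded Jacobian on $G$. Its image contains $Z'$, hence $\Vol(G)=\infty$. By Lemma \ref{algebra}(c), $|\det A|$ has a positive lower bound on $G$.
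\end{proof}

\begin{lemma}\label{flux}
Assume that $w>0$ on $M$, and let $x'$ be the projection of $x$ to $P^\perp$. Then $\int_Me^{-|x'|/(8n)}|A|=\infty$.
\end{lemma}

\begin{proof}
Let $\chi=\exp\bigl(-\delta\sqrt{1+|x'|^2}\bigr)$ with $\delta=\frac1{8n}$, regarded as a function on $\R^{n+1}$. Then $|D\chi|\le\delta\chi$, the operator norm of $D^2\chi$ is at most $2\delta\chi$, and $\la D\chi,P\ra=0$. Writing $\chi_N=\la D\chi,N\ra$, we have on $M$
\[
\la\nabla\chi,P^T\ra=-w\chi_N,\qquad \Delta\chi=\tr_{TM}D^2\chi-H\chi_N .
\]
By \eqref{V} and Lemma \ref{algebra}(c), the field $X=w\nabla\chi-\chi V$ satisfies
\[
\dv X=\chi w|S|-2wH\chi_N+w\tr_{TM}D^2\chi\ge\chi w|A|^2\Bigl(\tfrac12-2\delta-2n\delta\Bigr)>0 .
\]
Also $|X|\le3\chi|A|$. If the integral in the statement were finite, then $X$ would be integrable. Following Gaffney [Ga], take compactly supported functions $\phi_T$ increasing to $1$ with $|\nabla\phi_T|\le1/T$. Then $\int\phi_T\dv X\le T^{-1}\int|X|\to0$, which contradicts $\dv X>0$.
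\end{proof}

\begin{lemma}\label{hemisphere}
If $N$ is a diffeomorphism onto the open hemisphere centered at $P$, then $\int_{\{|x'|\le L\}}|A|\le CL^{n+1}$ for all $L\ge1$.
\end{lemma}

\begin{proof}
Take $P=e_{n+1}$ and parametrize $M$ by $y\in\R^n$ through $N=(y,1)/W$, where $W=\sqrt{1+|y|^2}$. Let $u(y)=\la x,(y,1)\ra$. Since $dx\perp N$, we have $Du=x'$.

For $\xi\in\R^n$ let $\xi^T$ be the projection of $(\xi,0)$ to $N^\perp$. From $dN(\xi)=\xi^T/W$ and $dx=R\,dN$ we obtain
\begin{equation}\label{hess}
D^2u(\xi,\xi)=W^{-1}\la R\xi^T,\xi^T\ra .
\end{equation}

Let $E$ be an affine plane with orthonormal directions $\xi_1,\xi_2$, and let $y_E$ be the projection of $y$ to their span. On $E$ we have $W^2=\rho^2+|y_E|^2$ with $\rho$ constant, and $|\xi_1^T\wedge\xi_2^T|^2=\rho^2/W^2$. Lemma \ref{algebra}(a) and \eqref{hess} give
\begin{equation}\label{planes}
\det D^2(u|_E)\ge-\frac{\rho^2}{(\rho^2+|y_E|^2)^2}\ge-W^{-2}.
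\end{equation}
The middle term has integral $-\pi$ over $E$.

\begin{claim}\label{density}
The volume element $dM$ satisfies
\[
|A|\,dM\le C\Bigl(1+\sum_{j=2}^nW^j\Pi_j(D^2u)\Bigr)W^{-n-1}dy .
\]
\end{claim}

The spherical volume element is $W^{-n-1}dy$, and $|A|\le\sqrt n/s_n$. Therefore
\[
|A|\,dM\le\sqrt n\,s_1\cdots s_{n-1}\,W^{-n-1}dy .
\]
There is nothing more to prove if $s_1\le n$. Otherwise let $k$ be the number of $s_i$ greater than $1$. By Lemma \ref{algebra}(e), $k\le n-3$ and
\[
s_1\cdots s_{n-1}\le n^2\,s_1\cdots s_k/s_1^2 .
\]
This is at most $n^2$ if $k\le2$, and at most $n^2s_2\cdots s_k$ if $k\ge3$.

By Lemma \ref{algebra}(a), the $k$ largest radii have the same sign. On a hyperplane orthogonal to $y$ we have $\xi^T=(\xi,0)$. So by \eqref{hess} the restriction of $WD^2u$ to this hyperplane is a restriction of $R$ to a hyperplane. Interlacing of eigenvalues gives $s_2\cdots s_k\le W^{k-1}\Pi_{k-1}(D^2u)$. Claim \ref{density} is proved.

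Cover $\R^n$ by cubes $Q=y_Q+\ell_Q[0,1]^n$ such that $\ell_Q\ge1$ is a power of $2$, the function $W$ is comparable to $\ell_Q$ on $Q$, and each size is used a bounded number of times. The function $u_Q(z)=\ell_Q^{-1}u(y_Q+\ell_Qz)$ has gradient $Du$ and Hessian $\ell_QD^2u$. By \eqref{planes} it satisfies the hypotheses of Lemma \ref{mass} on $[0,1]^n$, with $C_0=C_0(n)$. By Claim \ref{density}, the contribution of $Q$ to $\int_{\{|x'|\le L\}}|A|$ is at most $C\ell_Q^{-1}L^{n+1}$. Since $\sum_Q\ell_Q^{-1}<\infty$, the lemma follows.
\end{proof}

\begin{proof}[\bf Proof of Theorem B]
Assume first that the total curvature is finite. By Lemma \ref{lune}, $N(M)$ lies in at most one open hemisphere. If $n\le5$, Lemma \ref{algebra}(f) gives $\int_M|A|<\infty$. Then Lemma \ref{flux} shows that $N(M)$ lies in no open hemisphere.

Assume now that $N$ is a diffeomorphism onto a convex set. The total curvature is then finite. The image is not $S^n$, since $M$ is not compact. Being open and convex, it is the intersection of the open hemispheres that contain it. There is at most one of these, so the image is an open hemisphere. Lemma \ref{hemisphere} now gives $\int_Me^{-|x'|/(8n)}|A|<\infty$, which contradicts Lemma \ref{flux}.
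\end{proof}

\section{\bf Appendix - Proof of Lemma \ref{mass}}

We start with linear algebra. Let $B$ be $C_0$-admissible. An eigenvalue whose sign is opposite to that of a largest one has absolute value at most $C_0/t_1$. So any product of $k\ge2$ eigenvalues that includes such a factor has absolute value at most $C_0t_2\cdots t_{k-1}$. The remaining nonzero products of $k$ eigenvalues all have the same sign.

The number $t_2\cdots t_{k-1}$ equals $1$ for $k=2$, and is at most $1+\Pi_{k-1}(B)$ for $k\ge3$. The sum of all products of $k$ eigenvalues is the sum of the principal minors $\det B_I$ with $|I|=k$. By induction on $k$,
\begin{equation}\label{minors}
\Pi_k(B)\le C\Bigl(1+\sum_{2\le|I|\le k}|\det B_I|\Bigr).
\end{equation}
Similarly, if $B$ is indefinite of size $j\ge3$, then
\begin{equation}\label{indef}
|\det B|\le C\bigl(1+\Pi_{j-1}(B)\bigr).
\end{equation}

\begin{claim}\label{count}
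Let $f$ be smooth on $\R^j$, $j\ge2$, with only nondegenerate critical points in a closed cube $F$. Let $\nu_1$ be the number of its indefinite critical points in $F$. Let $\nu_2$ be the total number of critical points of its restrictions to the open facets of $F$. Then $f$ has at most $2\nu_1+\nu_2$ local minima in the interior of $F$.
\end{claim}

Let $z$ be such a minimum, and let $U_t$ be the component of $\{f<t\}$ containing $z$. Let $c$ be the supremum of the $t$ for which $\overline{U_t}$ lies in the interior of $F$ and contains no critical points other than $z$ and local maxima. Set $U(z)=U_c$.

The set $U(z)$ lies in the interior of $F$ and contains exactly one local minimum. Components of sublevel sets are nested or disjoint, so the sets $U(z)$ are pairwise disjoint. On $\partial U(z)$ we have $f=c$.

Suppose that $\partial U(z)$ consisted of local maxima and of regular points interior to $F$. Near each such point the set $\{f<c\}$ is connected, so it is contained in $U(z)$. Then $\overline{U(z)}$ would lie in the interior of $F$, and would coincide with $\{f\le c\}$ in a neighborhood of itself. We could therefore increase $c$, which is impossible. Hence $\partial U(z)$ contains an indefinite critical point or a regular point $p\in\partial F$.

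Near an indefinite critical point, the corresponding strict sublevel set has at most two components. So such a point lies on the boundary of at most two of the sets $U(z)$.

Near a regular point $p$ as above, $U(z)$ is the smooth domain $\{f<c\}$, and it is contained in $F$. So $p$ lies in an open facet, $Df(p)$ is normal to that facet, and $p$ determines $z$. Claim \ref{count} is proved.

\medskip

Take coordinates parallel to the edges of $Q$. For $2\le j\le n$ set
\[
m_j=\sup_F\int_{F\cap\{|Df|_\infty\le L\}}|\det D^2f| ,
\]
where $F$ ranges over the $j$-dimensional coordinate slices of $Q$, and $f$ is the restriction of $u$ to the affine span of $F$. We prove by induction that $m_j\le CL^{j+1}$.

Let $j=2$. The graph of $f$ over the whole plane is a complete surface, with curvature form
\[
K\,dA=(1+|Df|^2)^{-3/2}\det D^2f\,dy .
\]
By hypothesis $\int K^-dA\le\pi$. The Cohn-Vossen inequality, in the form due to Huber [Hu], states that a complete surface with $\int K^-dA<\infty$ satisfies $\int K\,dA\le2\pi\chi$. Here $\chi=1$, so $\int|K|\,dA\le4\pi$. Thus $m_2\le4\pi(1+2L^2)^{3/2}$.

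Let $j\ge3$. Denote by $J$ the part of the integral defining $m_j$ on which $D^2f$ is indefinite. By \eqref{indef}, \eqref{minors} and Fubini's theorem,
\[
J\le C(1+m_2+\dots+m_{j-1}).
\]
By Sard's theorem, for almost every $\xi\in[-L,L]^j$ the functions $\pm(f-\la\xi,\cdot\ra)$ satisfy the hypothesis of Claim \ref{count}. Apply the claim to both functions and integrate in $\xi$, using the area formula on $F$ and on each of its $2j$ facets. The part of the integral on which $D^2f$ is definite is then at most $4J+8jL\,m_{j-1}$. This completes the induction.

Lemma \ref{mass} now follows from \eqref{minors} and Fubini's theorem. \qed

\end{document}
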